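# The sharp threshold for variable selection in sparse additive regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with exact constants, the signal strength needed for exact and for almost full variable selection in random-design sparse additive regression. The result holds for every Sobolev smoothness $\alpha>1/2$ whenever $s=o(d)$ and $s\log d=o(n)$. Sharp thresholds were previously known for the white noise idealisation, with known smoothness and moderate dimension. We show that this idealisation gives the correct answer if and only if $s=o(n^{2\alpha/(2\alpha+1)})$. For larger $s$ the noise level must be replaced by the solution of a fixed-point equation involving Pinsker's constant, and even the rate changes. The thresholds are attained in polynomial time. If $\log(d/s)\gg\log\log n$, this requires no knowledge of the sparsity, smoothness, radius or noise level.

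## 1. Introduction

We observe
$$Y_i=\sum_{j=1}^d f_j(X_{ij})+\sigma\xi_i,\qquad i=1,\dots,n,$$
where the $X_{ij}\sim \mathrm{Unif}[0,1]$ and $\xi_i\sim N(0,1)$ are all independent. For $k\ge1$ let $\phi_k(x)=\sqrt2\cos 2\pi kx$ and $\phi_{-k}(x)=\sqrt2\sin2\pi kx$. Each component lies in the Sobolev ball
$$\mathcal W=\Big\{\sum_{k\ne0}\theta_k\phi_k:\ \sum_k|k|^{2\alpha}\theta_k^2\le Q\Big\}.$$
Let $\mathcal F(s,r)$ consist of those $f=\sum_j f_j$ whose support $S=\{j:f_j\neq0\}$ has size $s$ and whose $L_2$ norms satisfy $\|f_j\|\ge r$ for $j\in S$.

A selector $\hat S$ achieves *exact recovery* if $P(\hat S=S)\to1$, and *almost full recovery* if $|\hat S\triangle S|/s\to0$ in probability. Both are required uniformly over $\mathcal F(s,r)$. Here $n\to\infty$, and $d,s,r$ depend on $n$. The question is how small $r$ can be.

### Previous results

In the Gaussian white noise model of intensity $\varepsilon$, Ingster and Stepanova [1] found the sharp threshold for exact recovery, and Butucea and Stepanova [2] found it for almost full recovery. Their selectors adapt to $s$, but require known smoothness and $\log d=o(\varepsilon^{-2/(2\alpha+1)})$. Larger $d$, unknown smoothness and the regression model are listed as open problems in [2].

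Interactions in white noise are treated in [3], and sparse and group-sparse Gaussian vectors in [4,5]. Separation rates are known for non-additive selection [6] and for detection of sparse additive signals [7].

For additive regression itself, the best selection result I know is due to Wahl [8, §3.3]. For known $s$ and $d\ge n$, an exhaustive search achieves exact recovery if
$$r^2\gtrsim s^{\frac1{4\alpha+1}}\Big(\frac{\sqrt{\log d}}n\Big)^{\frac{4\alpha}{4\alpha+1}}+\frac{\log d}n+s\Big(\frac{s\log^4d}n\Big)^{2\alpha}.$$
This allows dependent covariates. It does not match the white noise rate, and it is vacuous for $s\ge n^{2\alpha/(2\alpha+1)}$. Asymptotic equivalence with white noise has been proved when $d$ grows at most as a suitable power of $n$ [9].

### New results

Define the Pinsker bandwidth and the Pinsker risk [10] by
$$\kappa(\varepsilon)=\Big(\frac{(\alpha+1)(2\alpha+1)Q}{2\alpha\,\varepsilon^2}\Big)^{\frac1{2\alpha+1}},\qquad \mathcal P(\varepsilon)=\frac{2\alpha}{\alpha+1}\varepsilon^2\kappa(\varepsilon)=(2\alpha+1)Q\kappa(\varepsilon)^{-2\alpha}.$$
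The **effective noise level** $\varepsilon_*$ is the unique positive solution of
$$n\varepsilon_*^2=\sigma^2+s\,\mathcal P(\varepsilon_*).\tag{1}$$
Let $g(x)=-\log(1-x)-x$ and $G(y)=\int_0^1g\big(y(1-u^{2\alpha})\big)\,du$. Define
$$\rho^2(\varepsilon,L)=\min_{K>0,\ 0<y<1}F(K,y),\qquad F(K,y)=QK^{-2\alpha}+\frac{2\varepsilon^2}{y}\big(L+KG(y)\big).\tag{2}$$

**Theorem 1.** *Fix $\alpha>1/2$ and $Q,\sigma>0$. Assume $d/s\to\infty$ and $s\log d=o(n)$. Put $\rho_*=\rho(\varepsilon_*,L)$, where*
$$L=\big(\sqrt{\log d}+\sqrt{\log s}\big)^2\ \text{ for exact recovery},\qquad L=\log(d/s)\ \text{ for almost full recovery}.$$

*(i) If $\liminf r/\rho_*>1$, a randomised polynomial-time selector achieves the corresponding recovery.*

*(ii) If $\limsup r/\rho_*<1$, then, respectively,*
$$\sup_{\hat S}\inf_{f\in\mathcal F(s,r)}P(\hat S=S)\to0,\qquad \sup_{\hat S}\inf_{f\in\mathcal F(s,r)}P(|\hat S\triangle S|\le cs)\to0\ \text{ for some }c>0.$$

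**Theorem 2.** *For each type of recovery there is one randomised polynomial-time selector, not depending on $s,r,\alpha,Q,\sigma$, for which Theorem 1(i) holds whenever in addition $\log(d/s)/\log\log n\to\infty$.*

The function $\rho$ has two explicit limits:
$$\rho^2\sim(4\alpha+1)Q\Big(\frac{4\varepsilon^4L}{(2\alpha+1)(4\alpha+1)Q^2}\Big)^{\frac{2\alpha}{4\alpha+1}}\ \text{ if }L\ll\kappa(\varepsilon),\qquad \rho^2\sim2\varepsilon^2L\ \text{ if }L\gg\kappa(\varepsilon).\tag{3}$$
The first is the white noise boundary of [1,2]. Theorem 1 therefore gives three phases, together with the exact transitions between them.

| Regime | Threshold $\rho_*^2$ |
|---|---|
| $s\ll n^{2\alpha/(2\alpha+1)}$ and $L\ll n^{1/(2\alpha+1)}$ | $\asymp(\sigma^2\sqrt L/n)^{4\alpha/(4\alpha+1)}$ |
| $L\gg n^{1/(2\alpha+1)}$ | $\sim2\sigma^2L/n$ |
| $s\gg n^{2\alpha/(2\alpha+1)}$ | $\asymp\big((s/n)^{2\alpha+1}\sqrt L\big)^{4\alpha/(4\alpha+1)}$ |

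In the third phase the threshold does not depend on $\sigma$ to first order. The obstacle there is the part of the other components that cannot be estimated.

The theorems do not cover dependent covariates or the range $s\log d\gtrsim n$.

**Borrowed ideas.** We use conditional randomisation tests [11] on residuals that omit the tested variable [12]. A pilot fit followed by testing is used for linear regression in [13]. Fixed-point equations for an effective noise level are familiar from random linear channels [14]. We also use the matrix Bernstein and Chernoff inequalities [15], Talagrand's inequality and Gaussian hypercontractivity [16].

## 2. Preliminaries

Constants may depend on $\alpha,Q,\sigma$ and on a fixed $\delta>0$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$. We write $U\prec V$ if $U\le(\log n)^CV$ w.o.p. for some $C$.

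Euclidean norms are written $|\cdot|$ and operator norms $\|\cdot\|$. On $\mathbb R^n$ we also use the norm
$$|B|_\psi=\inf\Big\{t>0:\ \frac1n\sum_ie^{|B_i|/t}\le2\Big\}\le2|B|_\infty .$$
We write $X_j$ for the $j$th column of the design and apply functions to it coordinatewise. For $f\in\mathcal W$ and $K\ge1$, the part of $f$ above frequency $K$ has $L_2$ norm at most $\sqrt QK^{-\alpha}$ and sup norm $O(K^{1/2-\alpha})$. Also $\|f\|_\infty\lesssim1$.

Put
$$\tau^2=n\varepsilon_*^2,\quad m_*=\varepsilon_*^{-2},\quad \kappa_*=\kappa(\varepsilon_*),\quad \beta=\kappa_*^{-\alpha},\quad \zeta=s(s/n)^{2\alpha}.$$
Equation (1) reads $n=\sigma^2m_*+\frac{2\alpha}{\alpha+1}s\kappa_*$. Hence
$$\kappa_*\asymp\min\{n^{1/(2\alpha+1)},n/s\}\gg\log n,\qquad m_*\beta^2\asymp\kappa_*,\qquad \tau^2\asymp1+s\beta^2\asymp1+\zeta .\tag{4}$$
Moreover $\varepsilon_*^2\log d\to0$, and $\tau\to\sigma$ if and only if $\zeta\to0$.

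### The threshold function

By (2), $\rho^2$ is increasing in each of $Q,\varepsilon^2,L$. Multiplying one of them by $t\ge1$ multiplies $\rho^2$ by at most $t$.

**Lemma 1.** *Let $L\to\infty$ and $\varepsilon^2L\to0$. Write $\kappa=\kappa(\varepsilon)$, $\bar K=\rho^{-1/\alpha}$ and $\bar y=\varepsilon^2L/\rho^2$.*

*(a) We have $\rho^2\asymp(\varepsilon^4L)^{2\alpha/(4\alpha+1)}+\varepsilon^2L$ and $\bar y\asymp\min\{1,\sqrt{L/\bar K}\}\lesssim\sqrt{L/\kappa}$, and (3) holds.*

*(b) For each $\delta>0$ there is a pair $(K,y)$, called $\delta$-tuned, with $F(K,y)\le(1+\delta)\rho^2$, $K\asymp\bar K$, $y\asymp\bar y$ and $y\le1-c$.*

*(c) If $L\lesssim\kappa$, a minimiser $(K,y)$ in (2) itself has these properties. With $x=y(1-u^{2\alpha})$, $v(u)=x/(1-x)$ and $h(v)=v-\log(1+v)$, it satisfies*
$$K\int_0^1h(v)=L,\qquad 2\varepsilon^2K^{2\alpha+1}\int_0^1u^{2\alpha}v=Q,\qquad 2\varepsilon^2K\int_0^1v=\rho^2.\tag{5}$$

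*Proof.* We have $G(y)\gtrsim y^2$, and $G(y)\lesssim y^2$ for $y\le1/2$. So
$$F\gtrsim K^{-2\alpha}+\varepsilon^2L/y+\varepsilon^2Ky,\tag{6}$$
with the reverse bound for $y\le1/2$. Optimising gives the order of $\rho^2$. If $L\lesssim\kappa$, it follows that $\bar K\asymp\kappa(\kappa/L)^{1/(4\alpha+1)}$ and $\bar K\bar y^2\asymp L$. If $L\gtrsim\kappa$, then $\bar K\lesssim L$ and $\bar y\asymp1$.

The function $G$ is continuous on $[0,1]$, and $G'(1-)=\infty$ because $\int_0^1u^{-2\alpha}du=\infty$. With (6), this shows that an interior minimiser $(K^\circ,y^\circ)$ exists and satisfies
$$K^\circ\gtrsim\bar K,\qquad y^\circ\gtrsim\bar y,\qquad K^\circ y^\circ\lesssim L/\bar y.$$
Thus $y^\circ\asymp\bar y$ always, and $K^\circ\asymp\bar K$ if $L\lesssim\kappa$.

If $L\ll\kappa$, then $y^\circ\to0$. Minimising with $G(y)\sim4\alpha^2y^2/((2\alpha+1)(4\alpha+1))$ gives the first formula in (3). The second follows from $2\varepsilon^2L\le\rho^2\le F(\kappa,1)$.

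For (b), take $K=\min\{K^\circ,(2Q/(\delta\rho^2))^{1/(2\alpha)}\}$ and $y=y^\circ/(1+\delta/2)$, and use that $G(y)/y$ is increasing.

For (c), note that $g'(x)=v$ and $xv-g(x)=h(v)$. So $\partial_yF=0$ is the first identity. Integration by parts gives $G(y)=2\alpha y\int u^{2\alpha}v$, so $\partial_KF=0$ is the second. Substituting both into $F$ gives the third. Finally, $\int h(v)=L/K\lesssim1$ keeps $y$ away from $1$. ∎

### Two probabilistic lemmas

**Lemma 2.** *Let $\Psi$ have $n$ i.i.d. centred rows $\psi_i\in\mathbb R^p$ with covariance $C_0$. Assume $\|C_0\|\le2$, $|\psi_i|^2\le N$ and $1\le N,p\lesssim n$. Then for any deterministic matrix $A$,*
$$\|\Psi^\top A\Psi-\operatorname{tr}(A)C_0\|\prec\|A\|\sqrt{nN}.$$

*Proof.* Take $\|A\|=1$. Matrix Bernstein gives the bound for $\sum_iA_{ii}(\psi_i\psi_i^\top-C_0)$. In particular $\|\Psi\|^2\prec n$.

The off-diagonal part is four times the average, over all $I\subset\{1,\dots,n\}$, of $\sum_{i\in I}\psi_iy_i^\top$, where $y_i=\sum_{i'\notin I}A_{ii'}\psi_{i'}$. Condition on the rows outside $I$. The summands are independent and centred, with norm at most $\sqrt N\|\Psi\|$. Their two matrix variances are at most $2nN$ and $N\|\Psi\|^2$. Matrix Bernstein bounds the sum by $\prec\sqrt{nN}$, with constants independent of $I$. These sums are deterministically bounded by a power of $n$, so Markov's inequality passes the bound to their average. ∎

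The next lemma gives chi-square tails with the exact exponent for a non-Gaussian statistic.

**Lemma 3.** *Let $X$ be uniform on $[0,1]^n$. Let $B\in\mathbb R^n$ satisfy $|B|\le1$ and $|B|_\psi\le\Lambda/\sqrt n$, where $\Lambda\ge1$. Let $K,a\ge1$ satisfy $\Lambda^6Ka/n\to0$. For $0<|k|\le K$ put $Z_k=\sum_iB_i\phi_k(X_i)$, and let $w_k=w_{-k}$ satisfy $|w_k|\le\min\{1-c,C\sqrt{a/K}\}$. Then for all $t\ge0$,*
$$P\Big(\sum_kw_k(Z_k^2-|B|^2)\ge2t+(1+o(1))\sum_kg(|w_k|)\Big)\le e^{-t}+e^{-4a}.$$

*Proof.* Let $Z^i$ be the partial sum of the vector $Z$ up to index $i$. Let $\iota$ be the first $i$ with $|Z^i|^2>36(K+a)$. Put
$$M=C'\sqrt{Ka},\qquad c_i=B_i^2e^{M|B_i|},\qquad t_i=\sum_{i'>i}c_{i'}.$$
Then
$$t_0\le1+M\sum_i|B_i|^3e^{M|B_i|}\le1+O(\Lambda^3M/\sqrt n)=1+o(1).$$
Define $\bar\nu_k^i=|w_k|/(1-t_i|w_k|)$ and $\nu_k^i=w_k+\bar\nu_k^i-|w_k|$. Since $|\nu_k^i|\le\bar\nu_k^i$ and $\bar\nu_k^{i-1}=\bar\nu_k^i/(1-c_i\bar\nu_k^i)$,
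$$\nu_k^i+c_i(\nu_k^i)^2\le\nu_k^{i-1}.\tag{7}$$
Let $H_i=\sum_k\nu_k^iZ_k^{i-1}\phi_k$. Because $\phi_k^2+\phi_{-k}^2=2$,
$$\sum_k\nu_k^i(Z_k^i)^2=\sum_k\nu_k^i(Z_k^{i-1})^2+2B_iH_i(X_i)+B_i^2\sum_k\nu_k^i .$$
For $i\le\iota$ and $C'$ large, $\|H_i\|_\infty\le\sqrt{2K}\|H_i\|\le M$. The inequality $e^u\le1+u+u^2e^{|u|}/2$ then bounds the conditional mean of $e^{B_iH_i(X_i)}$ by $e^{c_i\|H_i\|^2/2}$. By (7), the process
$$N_i=\exp\Big(\tfrac12\sum_k\nu_k^i(Z_k^i)^2-\tfrac12\sum_{i'\le i}B_{i'}^2\sum_k\nu_k^{i'}\Big),$$
stopped at $\iota$, is a supermartingale with $N_0=1$. Moreover $\nu^n=w$, and
$$\sum_iB_i^2(\nu_k^i-w_k)\le\int_0^{t_0}\Big(\frac{|w_k|}{1-u|w_k|}-|w_k|\Big)du=g(t_0|w_k|)\le(1+o(1))g(|w_k|).$$
Markov's inequality gives the bound $e^{-t}$ on $\{\iota>n\}$.

To bound $P(\iota\le n)$, use the same supermartingale with $w_k\equiv w=\frac14\min\{1,\sqrt{a/K}\}$. Then $w\le\nu_k^i\le2w$. On $\{\iota\le n\}$ we get $\log N_\iota\ge16w(K+a)\ge4a$, so this event has probability at most $e^{-4a}$. ∎

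## 3. Testing one variable

Given $(K,y)$, put $x_k=y(1-(|k|/K)^{2\alpha})$ for $0<|k|\le K$. For $R\in\mathbb R^n$ and $X\in[0,1]^n$, let $\Phi=(\phi_k(X_i))_{i,k}$ and
$$U(R,X)=\sum_kx_k\big[(\Phi^\top R)_k^2-|R|^2\big].$$
Draw $n^2d^2$ independent uniform vectors $X'$ and set
$$p=\frac{1+\#\{X':U(R,X')\ge U(R,X)\}}{1+n^2d^2}.$$
If $X$ is uniform and independent of $R$, then $P(p\le t)\le t$ by exchangeability.

**Proposition 4.** *Let $a,b\to\infty$ with $a\le2\log d$, $b\le2a$, $b\lesssim\log n$ and $b=o(\kappa(\varepsilon))$. Let $L\sim(\sqrt a+\sqrt b)^2$, $n\varepsilon^2\gtrsim1$ and $\varepsilon^2L\to0$. Let $(K,y)$ be $\delta$-tuned for $(\varepsilon,L)$.*

*Let $A\in\mathbb R^{n\times n}$ and $B\in\mathbb R^n$ be deterministic, with $|B|\le1$ and $\operatorname{tr}A\sim1/\varepsilon$. Assume one of the following.*

*(I) $A$ is a multiple of the identity, $|B|_\psi\lesssim n^{-1/2}$ and $a=o(n)$.*

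*(II) $\|A\|\le\Lambda/(n\varepsilon)$, $|B|_\infty\le\Lambda/\sqrt n$ and $a\le\sqrt n$, where $\Lambda=(\log n)^C$.*

*If $X$ is uniform, $f\in\mathcal W$, $\|f\|^2\ge(1+2\delta)\rho^2(\varepsilon,L)$ and $R=B+Af(X)$, then $P(p>3e^{-a})=O(e^{-b})$.*

*Proof.* In case (I) let $\Lambda$ be a large constant. In case (II) we may increase its exponent. We have $L\asymp a$, and Lemma 1 gives
$$K\lesssim n^{2/(4\alpha+1)}\le n^{2/3-c},\qquad \frac{Ka}n\lesssim\Big(\frac an\Big)^{1-\frac1{2\alpha}},\qquad y\lesssim\sqrt{\frac aK},\qquad \frac{yb}a\lesssim\sqrt{\frac b{\kappa(\varepsilon)}}\to0.\tag{8}$$
In particular $\Lambda^6Ka/n\to0$. Put $\gamma=\|f\|/\varepsilon$, $\mathcal S=y\gamma^2$ and $g_0=\sum_kg(x_k)$. Then $\mathcal S\gtrsim a\gtrsim g_0$ and $\gamma^2\gtrsim\sqrt K$.

*Expansion.* Since $\|f\|\gtrsim K^{-\alpha}$, we have $\|f\|_\infty\lesssim\sqrt K\|f\|$. Apply Lemma 2, with $A$ and with the identity, to $\Phi$ with the column $f(X)/\|f\|$ appended. With $Z=\Phi^\top B$ and $\mu_k=\operatorname{tr}(A)\theta_k$, we get w.o.p.
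$$\Phi^\top R=Z+\mu+\Delta,\qquad|\Delta|\prec\gamma\sqrt{K/n},\qquad|Af(X)|\lesssim\Lambda\gamma/\sqrt n .$$
Hoeffding's inequality gives $|Z|\prec\sqrt K$. The loss in $U$ from dropping $\Delta$ and replacing $|R|^2$ by $|B|^2$ is at most
$$2y|\Delta||Z+\mu|+2Ky\big(2|Af(X)|+|Af(X)|^2\big)\prec\mathcal S\Big(\frac K{\gamma\sqrt n}+\sqrt{\frac Kn}\Big)\lesssim\mathcal Sn^{-c}.$$
Hence w.o.p.
$$U(R,X)\ge U(B,X)+\sum_kx_k\mu_k^2+2\sum_kx_k\mu_kZ_k-o(\mathcal S).\tag{9}$$

*The three terms.* The Sobolev constraint gives $\sum x_k\theta_k^2\ge y(\|f\|^2-QK^{-2\alpha})$. Since $g_0\le2KG(y)$ and $F(K,y)\le(1+\delta)\rho^2$,
$$\sum_kx_k\mu_k^2\ge2L+g_0+c\,\mathcal S .$$

The linear term is $2\sum_iB_iH(X_i)$, where $H=\sum x_k\mu_k\phi_k$. Here $\|H\|^2\lesssim y\mathcal S$, $\|H\|_\infty\le\sqrt{2K}\|H\|$ and $|B|_\infty\sqrt{Kb}\to0$. By Bernstein's inequality and (8), this term is $O(\sqrt{by\mathcal S})=o(\mathcal S)$ with probability at least $1-2e^{-b}$.

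Let $q=\sqrt b/(\sqrt a+\sqrt b)$, so that $a/(1-q)+b/q=(\sqrt a+\sqrt b)^2$. Apply Lemma 3 with $w_k=-qx_k$, and use $g(qx)\le q^2g(x)$. With probability at least $1-2e^{-b}$,
$$U(B,X)\ge-2b/q-qg_0-o(a).$$
So (9) gives, with probability $1-O(e^{-b})$,
$$U(R,X)\ge t_*+c'\mathcal S,\qquad t_*=2a/(1-q)+(1-q)g_0=O(a).$$

*The null quantile.* We have $|Af(X)|_\infty\lesssim\|A\|$ in case (I), and $|Af(X)|_\infty\prec\|A\|$ in case (II) by Hoeffding's inequality. So w.o.p. Lemma 3 applies to the vector $R/\vartheta$, where $\vartheta=\max(1,|R|)$. With $w_k=(1-q)x_k$ it gives
$$P\big(U(R,X')\ge\vartheta^2(t_*+o(a))\,\big|\,R\big)\le e^{-a}.$$
Put $\eta=\Lambda^2a/(yn)\lesssim\Lambda^2Ka/n\to0$. Then
$$(\vartheta^2-1)a\lesssim a\Lambda\gamma/\sqrt n+a\Lambda^2\gamma^2/n\lesssim(\sqrt\eta+\eta)\mathcal S=o(\mathcal S).$$
Thus each copy $X'$ is counted in $p$ with conditional probability at most $e^{-a}$. A binomial Chernoff bound finishes the proof. ∎

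## 4. Residuals with the optimal noise level

In this section we assume only that $|S|\le s$, that $f_j\in\mathcal W$, and that the true noise level is at most $\sigma$. For each $j$ we build a residual $R_j$ that does not use $X_j$ and satisfies Proposition 4 with $\varepsilon=\varepsilon_*$.

Put $\omega=\log\frac n{s\log d}\to\infty$. Split the data into two batches of size $n_0=\lfloor n/\omega\rfloor$ and a main batch. The main batch has size $(1-o(1))n$, and we continue to write $n$ for it.

### 4.1 A pilot estimator

Let $K_1=\min\{n/(s\omega^2),s\omega\}$ and $\lambda=\omega^{-1/4}s^{-1/2}$. Define a norm $N$ by
$$N\Big(\sum_k\theta_k\phi_k\Big)^2=\sum_k\theta_k^2\max\{1,(|k|/K_1)^{2\alpha}\}.$$
On the first batch, let $\hat f$ minimise, to accuracy $1/n$, the convex function
$$J(u)=\frac1{n_0}\sum_i|Y_i-u(X_i)|+\lambda\sum_jN(u_j)$$
over additive functions $u$ whose components lie in $\mathcal W$ and have degree at most $n$.

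**Lemma 5.** $\|\hat f-f\|^2\le4Q\omega^{4\alpha}\zeta+o_P(1)$.

*Proof.* We use localisation by convexity, as in [17]. Fix $\varrho_0>0$ and put $\varrho^2=\varrho_0^2+4Q\omega^{4\alpha}\zeta$. For large $n$, $\varrho^2\ge4QsK_1^{-2\alpha}$.

Let $\mathcal C$ be the set of additive $\Delta$ with $f_j+\Delta_j\in\mathcal W$, $\|\Delta\|\le\varrho$ and $\sum_jN(\Delta_j)\le5\sqrt s\varrho$. On $\mathcal C$,
$$\sum_{j\in S}N(\Delta_j)\le\sum_{j\in S}\big(\|\Delta_j\|+2\sqrt QK_1^{-\alpha}\big)\le2\sqrt s\varrho.$$

The feature vector $\psi=(\phi_k\min\{1,(K_1/|k|)^\alpha\})_k$, which is dual to $N$, has $|\psi|^2\lesssim K_1$ and covariance at most $I$. For independent random signs $\epsilon_i$, Talagrand's inequality and a union bound give
$$\mathbb E\max_j\Big|\sum_i\epsilon_i\psi(X_{ij})\Big|\lesssim\sqrt{n_0(K_1+\log d)}+\sqrt{K_1}\log d\lesssim\frac{n_0}{\sqrt{s\omega}}.$$
By symmetrisation and contraction, $J(f+\Delta)-J(f)$ differs from its mean by $O_P(\varrho\,\omega^{-1/2})$, uniformly on $\mathcal C$. That mean is at least
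$$\mathbb E\,\ell(\Delta(X))+\lambda\Big(\sum_jN(\Delta_j)-4\sqrt s\varrho\Big),\tag{10}$$
where $\ell(t)=\mathbb E|\sigma\xi-t|-\mathbb E|\sigma\xi|\gtrsim\min(t^2,|t|)$ is even and convex. A smaller noise level only increases $\ell$.

If $\sum N(\Delta_j)=5\sqrt s\varrho$, then (10) is at least $\varrho\,\omega^{-1/4}$. Suppose instead that $\|\Delta\|=\varrho$. The components are independent, centred and bounded, so $\mathbb E\Delta^4\le3\varrho^4+C\varrho^2$. Hölder's inequality gives $\mathbb E|\Delta|\ge c(\varrho_0)\varrho$. By Jensen's inequality, (10) again exceeds $\varrho\,\omega^{-1/4}$ for large $n$.

On the other hand, comparison with the truncation of $f$ at degree $n$ gives $J(\hat f)\le J(f)+o_P(\omega^{-1/4})$. By convexity this holds on the whole segment from $f$ to $\hat f$. With probability tending to one, that segment therefore stays in $f+\mathcal C$. ∎

On a fresh batch, the *pilot residual* for variable $j$ is
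$$Y-\sum_{l\ne j}\hat f_l(X_l)=B_j+f_j(X_j),$$
where $B_j$ is independent of $X_j$.

Write $B_j=E+(\hat f_j-f_j)(X_j)$ with $E=Y-\hat f(X)$, and put $\varsigma^2=\sigma^2+\|\hat f-f\|^2$. Given $\hat f$, each $E_i$ is a Gaussian variable plus independent bounded centred terms. So $\mathbb Ee^{tE_i}\le e^{Ct^2\varsigma^2}$ for $|t|\le1$. By Chebyshev's inequality, $\max_j|B_j|_\psi\lesssim\varsigma$ with probability tending to one.

**Case I: $\zeta\le\omega^{-5\alpha}$.** Let $R_j$ be the pilot residual on the main batch. Here $\|\hat f-f\|=o_P(1)$. The law of large numbers for $E$, and Bernstein's inequality for the at most $s$ vectors $(\hat f_j-f_j)(X_j)$, give
$$\max_{j\in S}|B_j|^2\le(1+o_P(1))n\sigma^2.$$
After division by $(1+o(1))\sigma\sqrt n$, condition (I) holds with $\varepsilon=\varepsilon_*\sim\sigma/\sqrt n$. Rescaling a residual does not change its p-value.

**Case II: $\zeta>\omega^{-5\alpha}$.** By (4),
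$$s\ge n^{1/2+c},\qquad\omega^{-5/2}n/s\lesssim\kappa_*\lesssim n/s,\qquad\log d\lesssim\omega^{5/2}e^{-\omega}\kappa_* .\tag{11}$$
We first screen the variables, using the pilot residuals on the second batch. Take $\hat\varepsilon^2=\omega^{4\alpha+2}\varepsilon_*^2$, $a=2\log d$, $b=2\log s$ and $\delta=1$. Since $\varsigma^2\lesssim\omega^{4\alpha}\tau^2$, these residuals satisfy (I) after division by $n_0\hat\varepsilon$.

By Proposition 4, with probability tending to one, the set $\{j:p_j\le3d^{-2}\}$ is contained in $S$ and every omitted variable satisfies
$$\|f_j\|^2\le3\rho^2(\hat\varepsilon,8\log d)\lesssim\omega^{4\alpha+2}\beta^2\Big(\frac{\log d}{\kappa_*}\Big)^{\frac{2\alpha}{4\alpha+1}}=o(\beta^2).\tag{12}$$
Pad or truncate this set to obtain a set $T$ of size $s$, and condition on $T$. We now fit a ridge regression on $T$, using the main batch.

### 4.2 Ridge residuals and the fixed point

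Let $\kappa'=\lceil(n/s)\log^2n\rceil$. By (11), $\kappa_*\ll\kappa'\prec\kappa_*$ and $\kappa'\le\sqrt n$. For $0<|k|\le\kappa'$ put
$$v_k=\varepsilon_*^2\big((\kappa_*/|k|)^\alpha-1\big)_++v_0,\qquad v_0=(\kappa')^{-2\alpha-1}/\log n.\tag{13}$$
The first term is the variance of Pinsker's least favourable prior. The second keeps the matrix below well conditioned.

With $V=\operatorname{diag}(v_k)$ and $\Phi_l=(\phi_k(X_{il}))_{i,k}$, define
$$\Sigma=\sigma^2I+\sum_{l\in T}\Phi_lV\Phi_l^\top,\qquad A=\Sigma^{-1}.$$
Let $A_j$ be the same inverse with the term $l=j$ omitted, so that $A_j=A$ for $j\notin T$. The residual in Case II is
$$R_j=A_jY=B_j+A_jf_j(X_j),\qquad B_j=A_j\big(Y-f_j(X_j)\big).$$
The pair $(A_j,B_j)$ is independent of $X_j$.

**Proposition 6.** *In Case II the following hold.*

*(a) W.o.p. and uniformly in $j$, $\|A_j\|\prec\tau^{-2}$ and $\operatorname{tr}A_j\sim m_*$.*

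*(b) If $\max_{j\notin T}\|f_j\|=o(\beta)$, then with probability tending to one,*
$$\max_{j\in S}|B_j|^2\le(1+o(1))m_*,\qquad\max_{j\in S}|B_j|_\infty\le(\log n)^C/\tau .$$

After multiplication by $(1-o(1))\varepsilon_*$, these are exactly the requirements of (II) with $\varepsilon=\varepsilon_*$.

*Proof of (a).* We have $\mathbb E\Phi_l\Phi_l^\top=2\kappa'I$, and $\|\Phi_l\|^2\le2n$ w.o.p. by Lemma 2. Apply matrix Chernoff to the matrices $\Phi_l\Phi_l^\top\mathbf 1\{\|\Phi_l\|^2\le2n\}$. Since $s\kappa'\ge n\log^2n$, w.o.p.
$$\sum_{l\in T\setminus\{j\}}\Phi_l\Phi_l^\top\succeq\tfrac12s\kappa'I.$$
So $\|A_j\|\le(\sigma^2+v_0s\kappa'/2)^{-1}\prec\tau^{-2}=m_*/n$.

Let $m=\operatorname{tr}A$. The matrix $A_l-A$ has rank at most $2\kappa'$, so $\operatorname{tr}A_l=m+o(m_*)$. By Lemma 2, $\Gamma_l=\Phi_l^\top A_l\Phi_l$ satisfies $\|\Gamma_l-mI\|=o(m_*)$ w.o.p. The identity $\operatorname{tr}(A\Sigma)=n$ and Woodbury's formula give
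$$n=\sigma^2m+\sum_{l\in T}\operatorname{tr}\big[(V^{-1}+\Gamma_l)^{-1}\Gamma_l\big].$$
Each trace is monotone in $\Gamma_l$. Hence $n=H(m+o(m_*))$, where
$$H(x)=\sigma^2x+s\sum_k\frac{xv_k}{1+xv_k}.$$
Since $\kappa'v_0=o(\beta^2)$, a Riemann sum and (1) give $H(m_*)\sim\sigma^2m_*+\frac{2\alpha}{\alpha+1}s\kappa_*\sim n$. The function $H$ is increasing, and $xH'(x)\gtrsim n$ for $x\asymp m_*$. Therefore $m\sim m_*$.

*Proof of (b).* Let $\bar t=\sqrt Q(\kappa')^{-\alpha}=o(\beta)$. For $l\in T$, append one column to $\Phi_l$: the part of $f_l$ above frequency $\kappa'$, divided by $\bar t$. Call the result $\Psi_l$. Its rows have squared norm $O(\kappa')$, and $f_l(X_l)=\Psi_l\theta_l$, where the last coordinate of $\theta_l$ is $\bar t$.

Extend $V$ by a zero and put $D=(I+m_*V)^{-1}$. We have $D_k\le\min\{1,(|k|/\kappa_*)^\alpha\}$. Together with Riemann sums, this gives
$$|D\theta_l|^2\le(1+o(1))Q\beta^2,\quad\operatorname{tr}(D^2V)\sim Q\beta^2,\quad\operatorname{tr}(DV)\lesssim\beta^2,\quad\|DV\|\le1/m_* .\tag{14}$$

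*Step 1: leaving out one variable.* Put
$$R=AY,\quad u_l=\Psi_l^\top R,\quad e_l=\theta_l-Vu_l,\quad z_l=\Psi_l^\top B_l,\quad E=Y-\sum_{l\in T}f_l(X_l).$$
Thus $e_l$ is the error of the ridge estimate of $\theta_l$. The equation $\Sigma R=Y$ gives
$$R=B_l+A_l\Psi_le_l,\qquad\sigma^2R=E+\sum_{l\in T}\Psi_le_l.\tag{15}$$
So $u_l=z_l+m_*e_l+w_l$, where $w_l=(\Psi_l^\top A_l\Psi_l-m_*I)e_l$. The last coordinate of $e_l$ is $\bar t$. Lemma 2 and part (a) therefore give $|w_l|=o(m_*)(|e_l|+\beta)$ w.o.p. Solving for $e_l$ and $u_l$,
$$e_l=D\theta_l-DV(z_l+w_l),\qquad u_l=m_*D\theta_l+D(z_l+w_l).\tag{16}$$
In particular $|e_l|\lesssim\beta+|DVz_l|$.

Hoeffding's inequality and (14) give $|DVz_l|\prec\beta|B_l|/\sqrt{m_*}$. By (15), then,
$$|R-B_l|\prec\sqrt{\kappa_*/n}\,\big(\sqrt{m_*}+|B_l|\big).$$
Writing $\varpi=\max\{1,|R|/\sqrt{m_*}\}$, we obtain w.o.p.
$$|B_l|=|R|+o(\varpi\sqrt{m_*}),\qquad|e_l|\prec\beta\varpi\qquad(l\in T).\tag{17}$$

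*Step 2: the norm of $R$.* By (15),
$$\sigma^2|R|^2=\langle E,R\rangle+\sum_{l\in T}\langle e_l,u_l\rangle.\tag{18}$$
The coordinates of $E$ are i.i.d., centred and independent of $(X_l)_{l\in T}$. They have variance at most $\sigma^2+o(\tau^2)$ and subexponential norm $O(\tau)$. Conditional Chebyshev inequalities give
$$E^\top AE\le\sigma^2m_*+o_P(n),\qquad E^\top A(Y-E)=O_P\big(\tau|R-AE|\big)=o_P(n\varpi^2).$$

Next, with $\tilde z_l=z_l+w_l$, (16) gives
$$\langle e_l,u_l\rangle=m_*|D\theta_l|^2+\langle(2D-I)D\theta_l,\tilde z_l\rangle-\tilde z_l^\top D^2V\tilde z_l .$$
Given $B_l$, the vector $z_l$ is centred with covariance at most $|B_l|^2I$. The form $z_l^\top D^2Vz_l$ has mean $|B_l|^2\operatorname{tr}(D^2V)$. Its terms with equal sample indices are deterministic, so its variance is at most $2|B_l|^4\operatorname{tr}(D^4V^2)$.

By (14) and $m_*\beta^2\asymp\kappa_*$, there are therefore nonnegative variables $\chi_l,\chi_l'$ with $\mathbb E\chi_l\lesssim\kappa_*^{-1/2}$ and $\mathbb E\chi_l'\lesssim1$ such that
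$$\big|z_l^\top D^2Vz_l-|B_l|^2\operatorname{tr}(D^2V)\big|\le\chi_l\beta^2|B_l|^2,$$
$$|\langle(2D-I)D\theta_l,z_l\rangle|\le\chi_l\beta^2\sqrt{m_*}|B_l|,\qquad|DVz_l|^2\le\chi_l'\beta^2|B_l|^2/m_* .$$
The terms containing $w_l$ contribute at most $(|D\theta_l|+2|DVz_l|)|w_l|=o(\beta^2m_*\varpi^2)(1+\chi_l')$. With (14) and (17), this yields
$$\langle e_l,u_l\rangle\le Q\beta^2(m_*-|R|^2)+\beta^2m_*\varpi^2\big(C\chi_l+o(1)(1+\chi'_l)\big).$$
Sum over $l$, apply Markov's inequality and substitute into (18):
$$(\sigma^2+sQ\beta^2)(|R|^2-m_*)\le o_P(n\varpi^2).$$
Since $(\sigma^2+sQ\beta^2)m_*\asymp n$, we get $\varpi=1+o_P(1)$. By (17), the first claim holds for $j\in T$.

For $j\in S\setminus T$ we have $B_j=R-Af_j(X_j)$. Bernstein's inequality gives $|Af_j(X_j)|\prec\tau^{-2}(\sqrt n\beta+1)\lesssim\sqrt{m_*/s}$. So the first claim holds for these $j$ too.

*Step 3: leaving out one observation.* Fix $i$. Let $R',e_l',\varpi'$ be computed without observation $i$, and set $R'_i=0$. Then
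$$R=R'+y_iA_{\cdot i},\qquad y_i=E_i+\sum_{l\in T}(\Psi_le_l')_i,$$
as one checks by multiplying by $\Sigma$.

Given the other observations, the summands of $y_i$ are independent and centred. By (17) for $n-1$ observations and Bernstein's inequality,
$$|y_i|\prec\tau+(\sqrt s+\sqrt{\kappa'})\beta\varpi'\lesssim\tau\varpi'.$$
Also $\tau\varpi'\le\tau\varpi+\tau|y_i|\|A\|/\sqrt{m_*}$, and the last term is $\prec|y_i|/\sqrt n$. Hence $|y_i|\prec\tau\varpi$ and $|R_i|=|y_i|A_{ii}\prec\varpi/\tau$.

Finally, Hoeffding's inequality gives $|A_j\Psi_je_j|_\infty\prec\tau^{-2}\sqrt{\kappa'}|e_j|\prec\varpi\tau^{-2}$ for $j\in T$, and $|Af_j(X_j)|_\infty\prec\tau^{-2}$ for $j\in S\setminus T$. This proves the second claim. ∎

## 5. Proofs of the upper bounds

Let $p_j$ be the p-value of $(R_j,X_j)$ on the main batch, with weights $\delta$-tuned for $(\varepsilon_*,L)$. Sections 3 and 4 establish two facts.

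**Validity.** If $f_j=0$, then $R_j$ is independent of $X_j$, so $P(p_j\le t)\le t$. This holds whatever parameter values were used in the construction.

**Power.** Let $a,b\to\infty$ with $a\le2\log d$, $b\le2a$, $b\lesssim\log n$ and $(\sqrt a+\sqrt b)^2\sim L$. There is an event $\mathcal E$ with $P(\mathcal E)\to1$ such that
$$P(p_j>3e^{-a},\ \mathcal E)=O(e^{-b})\quad\text{whenever }\|f_j\|^2\ge(1+2\delta)\rho_*^2.\tag{19}$$
Indeed, let $\mathcal E_j$ be the event that the rescaled pair $(A_j,B_j)$ satisfies (I) or (II), where $A_j=I$ in Case I. It is independent of the main-batch column $X_j$, so Proposition 4 applies conditionally. The requirement $b=o(\kappa_*)$ follows from (4). Take $\mathcal E=\bigcap_{j\in S}\mathcal E_j$.

All bounds are uniform in $f$. They also hold if $(\alpha,Q,\sigma)$ depends on $n$ and converges to a point of $(1/2,\infty)\times(0,\infty)^2$.

**Proof of Theorem 1(i).** Choose $\delta$ so that $r^2\ge(1+2\delta)\rho_*^2$ eventually. Let $h_n=\min\{\log\log n,\sqrt{\log(d/s)}\}$ and $\hat S=\{j:p_j\le3e^{-a}\}$.

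For exact recovery take $a=\log d+h_n$ and $b=\log s+h_n$. The expected number of errors on $\mathcal E$ is $O(e^{-h_n})$.

For almost full recovery take $a=\log(d/s)+h_n$ and $b=h_n$. The expected number of errors on $\mathcal E$ is $O(se^{-h_n})$.

The procedure consists of one convex program, matrix inversions and Monte Carlo sampling, all of size polynomial in $n$ and $d$. The tuning constants are needed only to relative accuracy $o(1)$. ∎

**Proof of Theorem 2.** Run the construction at every point of the following grid:

- $s'=\lfloor(1+1/\log n)^i\rfloor\le n$, for integers $i\ge0$;
- $\alpha',Q',\sigma'\in(\log n)^{-2}\mathbb Z\cap(0,\log n]$, with $\alpha'>1/2$;
- $\delta=1/i$, for integers $1\le i\le\log n$.

Return $p_j=1$ wherever the construction is undefined or $K>n$. The grid has at most $(\log n)^C$ points. Let $\bar p_j$ be the smallest p-value for variable $j$, multiplied by the grid size. It is again a valid p-value.

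Consider the nearest grid point with $s'\ge s$, $\alpha'\le\alpha$, $Q'\ge Q$ and $\sigma'\ge\sigma$. The assumptions of Section 4 hold there. Since $n^{\alpha-\alpha'}\to1$, its effective noise level is $(1+o(1))\varepsilon_*$. Since $G$ increases with $\alpha$, evaluating (2) at tuned pairs shows that its threshold is at most $(1+o(1))\rho_*$. So (19) holds for $\bar p_j$: the grid size adds only $O(\log\log n)=o(L)$ to $a$.

For exact recovery select $\{j:\bar p_j\le1/(d\log n)\}$. A false selection has probability at most $1/\log n$. By (19) with $b=\log s+\log\log n$, the probability of a miss tends to zero.

For almost full recovery use a step-up rule in the style of [18]. Let $t_k=k/(d\log^2n)$. Let $\hat k$ be the largest $k\in\{0,\dots,n\}$ with $\#\{j:\bar p_j\le t_k\}\ge k$, and select $\{j:\bar p_j\le t_{\hat k}\}$.

Markov's inequality and a union bound over dyadic $k$ show that, with probability tending to one,
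$$\#\{j\notin S:\bar p_j\le t_k\}\le2k/\sqrt{\log n}\qquad\text{for all }k\le n.$$
On this event $\hat k\le2s$ and there are $o(s)$ false selections. By (19) with $b=\log\log n$, all but $o_P(s)$ active variables have $\bar p_j\le t_{\lceil s/2\rceil}$. Then $\hat k\ge\lceil s/2\rceil$, and these variables are selected. ∎

## 6. Proof of the lower bound

Write $L=(\sqrt a+\sqrt b)^2$, with $(a,b)=(\log d,\log s)$ for exact recovery and $(a,b)=(\log(d/s),0)$ for almost full recovery. Fix a small $\delta>0$, depending on the gap between $r$ and $\rho_*$.

By passing to subsequences, we may assume that $\zeta$ and $L/\kappa_*$ converge in $[0,\infty]$, and that $\sqrt{b/L}\to q\in[0,1/2]$. We construct a prior under which $f\in\mathcal F(s,r)$ with probability tending to one, and under which every selector fails.

### Step 1: strong components act as noise

If $\zeta\to0$, put $T=\emptyset$, $s_0=s$ and $\Sigma=\sigma^2I$.

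Otherwise put $s_0=\lceil\delta s\rceil$ and fix a set $T$ of size $s-s_0$. Give the components in $T$ independent $N(0,v_k)$ coefficients, where $v_k$ is (13) computed for sparsity $s-s_0$ and radius $(1-\delta)Q$.

These components are admissible. We have $\sum|k|^{2\alpha}v_k\to(1-\delta)Q$ and $\max|k|^{2\alpha}v_k\lesssim1/\kappa_*$. By chi-square concentration, each component lies in $\mathcal W$ and has norm $\gtrsim\beta$, except with probability $e^{-c\kappa_*}$. This probability is $o(1/s)$ by (11), and $\beta\gg\rho_*$ as in (12).

Given the design, these components together with the noise form an $N(0,\Sigma)$ vector, with $\Sigma$ as in Section 4.2. The change of parameters multiplies $m_*$ by at most $1+O(\delta)$. So in both cases, by (4) or Proposition 6(a), w.o.p.
$$\|\Sigma^{-1}\|\prec m_*/n,\qquad\operatorname{tr}\Sigma^{-1}\le(1+C_1\delta)m_*,\tag{20}$$
where $C_1\ge1$ depends only on $\alpha$. Put $\varepsilon^{-2}=(1+2C_1\delta)m_*$.

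### Step 2: the law of a weak component

Let $\rho'$ be (2) evaluated at $\varepsilon$, $L'=(1-\delta)L$ and radius $(1-\delta)Q$. For small $\delta$ we have $\limsup r/\rho'<1$.

We define a prior $\pi$ for a vector $\mu=(\mu_k)_{0<|k|\le K}$, which represents the function $\varepsilon\sum\mu_k\phi_k$. We also define a tilted noise law $\nu$. Let $\gamma$ be the standard Gaussian law and let $\bar\nu=\pi*\nu$. For $(\mu,z)\sim\pi\otimes\nu$, the following will hold with probability tending to one:
$$\varepsilon\sum_k\mu_k\phi_k\in\mathcal W,\qquad\varepsilon|\mu|\ge r,\tag{21}$$
$$\frac{d\nu}{d\gamma}(z)\le e^{(1-\delta/2)b},\qquad\frac{d\bar\nu}{d\gamma}(\mu+z)\le e^{(1-\delta/2)a}.\tag{22}$$

*Suppose $L/\kappa_*\to\infty$.* Then $q=0$, because $b\le\log n\ll\kappa_*$. Take $K=1$, $\nu=\gamma$ and a fixed $\mu$ with $|\mu|^2=2L'$. Then (21) follows from (3). The second log-likelihood ratio in (22) is $L'+O_P(\sqrt L)$, and $a\sim L$, so (22) holds.

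*Suppose $L\lesssim\kappa_*$.* Take $K,y,v(\cdot)$ from Lemma 1(c) for $\rho'$. Put $w_k=v(|k|/K)$ and
$$\pi=\bigotimes_kN(0,w_k),\qquad\nu=\bigotimes_kN(0,1-qw_k).$$
If $q>0$, then $L\lesssim\log n\ll\kappa_*$. So $\max w_k\to0$ and $\nu$ is well defined.

Property (21) follows from (5), $K\to\infty$ and Chebyshev's inequality. Both log-likelihood ratios in (22) have variance $O(Ky^2)=O(L)$. By (5), their means are
$$\tfrac12\sum_kg(qw_k)=q^2L'+o(L),\qquad\tfrac12\sum_kh\big((1-q)w_k\big)=(1-q)^2L'+o(L).$$
Since $q^2L=b+o(L)$ and $(1-q)^2L=a+o(L)$, this proves (22) for $q>0$. For $q=0$ the first ratio is identically one, and the same calculation handles the second.

Let $\pi'$ be $\pi$ conditioned on (21). Choose distinct indices $J_1,\dots,J_{s_0}$ uniformly at random outside $T$. Give them independent coefficient vectors $\mu_1,\dots,\mu_{s_0}\sim\pi'$. This completes the prior.

### Step 3: a Gaussian representation

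For $j\notin T$ let $M_j=\varepsilon\Sigma^{-1/2}\Phi_j$, where $\Phi_j$ now contains the frequencies up to $K$. Then
$$\Sigma^{-1/2}Y=\sum_tM_{J_t}\mu_t+\xi,\qquad\xi\sim N(0,I_n).$$
We have $K\lesssim n^{2/3}$, as in (8). Apply Lemma 2, with $A=\Sigma^{-1}$, to the features of single columns and of pairs of columns. By (20), w.o.p.
$$\|M_{J_t}\|\le1,\qquad\|M_{J_t}^\top M_{J_{t'}}\|\le\eta:=n^{-1/7}\quad(t\ne t').\tag{23}$$
Replace $M_j$ by $0$ whenever $\|M_j\|>1$. This changes the joint law by $o(1)$ in total variation.

With independent standard Gaussian vectors $\xi'_t$, define
$$z_t=M_{J_t}^\top\xi+(I-M_{J_t}^\top M_{J_t})^{1/2}\xi_t'.$$
Given the design and the indices, $z_t$ has law $\gamma$ and is independent of $\xi_t^\perp=\xi-M_{J_t}z_t$. The cross-covariance of $z_t$ and $z_{t'}$ is $M_{J_t}^\top M_{J_{t'}}$. Put
$$W_t=\frac{d\nu}{d\gamma}(z_t)\,\mathbf 1\{(\mu_t,z_t)\text{ satisfies (22)}\}.$$
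By Step 2, $\mathbb EW_t\to1$.

Let $\mathcal G_t$ be generated by the design, the selector's own randomness and all $(J_{t'},\mu_{t'})$ with $t'\ne t$. Given $\mathcal G_t$, the index $J_t$ is uniform on $d-s+1$ values, and the data are a function of
$$Y^{(t)}=M_{J_t}(\mu_t+z_t)+\xi_t^\perp .$$
Under the weight $W_t$, the law of $\mu_t+z_t$ is bounded by $2e^{(1-\delta/2)a}\gamma$. This follows from $\pi'\le2\pi$ and (22). If $\mu_t+z_t$ had law $\gamma$, then $Y^{(t)}$ would be $N(0,I_n)$ whatever the value of $J_t$.

Hence, for any list $\mathcal L$ of at most $\ell$ indices determined by $(\mathcal G_t,Y^{(t)})$,
$$\mathbb E\big[W_t\mathbf 1\{J_t\in\mathcal L\}\big]\le\frac{2\ell\,e^{(1-\delta/2)a}}{d-s+1}.\tag{24}$$

### Step 4: almost full recovery

Here $b=0$, so $W_t\le1$. Take $\mathcal L=\hat S$ if $|\hat S|\le2s$, and $\mathcal L=\emptyset$ otherwise. By (24) and $\mathbb EW_t\to1$,
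$$P(J_t\in\hat S,\ |\hat S|\le2s)\to0$$
uniformly in $t$. If $|\hat S\triangle S|\le\delta s/2$, then $|\hat S|\le2s$ and $\hat S$ contains at least half of the $J_t$. By Markov's inequality, this has probability $o(1)$.

### Step 5: exact recovery

Take $\mathcal L=\hat S\setminus(T\cup\{J_{t'}:t'\ne t\})$ if this is a singleton, and $\mathcal L=\emptyset$ otherwise. With $\bar W=s_0^{-1}\sum_tW_t$, inequality (24) gives
$$\mathbb E\big[\bar W\mathbf 1\{\hat S=S\}\big]\lesssim d^{-\delta/2}.$$
It remains to show that $\bar W\to1$ in probability. If $q=0$, this follows from $W_t\le1$ and $\mathbb EW_t\to1$.

If $q>0$, then $s\to\infty$. Condition on a design and indices satisfying (23). Hypercontractivity [16] states that if $z,z'$ are jointly Gaussian standard vectors whose cross-covariance has norm at most $\eta$, then
$$\mathbb E\,u(z)u(z')\le\|u\|_{L^{1+\eta}(\gamma)}^2\qquad\text{for all }u\ge0.$$
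Apply this to $u(z)=\mathbb E[W_t\mid z_t=z]$, which satisfies $u\le s$ and $\mathbb Eu\le1$. For $t\ne t'$ we get $\mathbb EW_tW_{t'}\le s^{2\eta}\to1$. Also $\mathbb EW_t^2\le s^{1-\delta/2}=o(s_0)$.

Thus $\bar W$ has conditional mean tending to one and conditional variance tending to zero. It follows that $P(\hat S=S)\to0$, which completes the proof of Theorem 1(ii). ∎
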